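# When does the difference of two random Cantor sets contain an interval?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekking and Simon gave a sufficient condition, and a different necessary condition, for the difference of two independent random $M$-adic Cantor sets to contain an interval. We give a necessary and sufficient condition for their model, valid for every base and every vector of probabilities, including all critical and reducible cases. We also solve the problem for two arbitrary, possibly different, offspring laws, apart from one degenerate critical case. This removes the symmetry, irreducibility, joint survival and distributed growth hypotheses of later work by Dekking–Kuijvenhoven and Dekking–Don.

## 1. Introduction

### 1.1 The problem

Fix $M\ge2$. Let $A,B$ be independent random subsets of $\{0,\dots,M-1\}$ with arbitrary laws. Attach independent copies $A_u,B_u$ to all finite words $u$. A word $i_1\dots i_n$ belongs to the *first tree* if $i_k\in A_{i_1\dots i_{k-1}}$ for all $k\le n$. Let $F_1$ be the set of sums $\sum_k i_kM^{-k}$ along infinite branches of this tree. Define the second tree and $F_2$ from the $B_u$ in the same way. Put $D=F_1-F_2$, and assume $\mathbb P(D\neq\emptyset)>0$.

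The *Dekking–Simon model* is the case in which each of $A$ and $B$ contains each $i$ independently with probability $p_i$, where $p\in[0,1]^M$.

We study the property

**(Int)** $D$ contains an interval almost surely on $\{D\ne\emptyset\}$.

If (Int) fails, then almost surely $D$ contains no interval (Lemma 3).

For $d\in\mathbb Z$ and $0\le k<M$, put
$$\xi_d=\#\{(i,j)\in A\times B: i-j=d\},\qquad m_d=\mathbb E\xi_d,\qquad T_k=\begin{pmatrix}m_k&m_{k+1}\\ m_{k-M}&m_{k+1-M}\end{pmatrix}.$$
Among all products $T_{k_1}\cdots T_{k_n}$, let $\Gamma_n$ be the smallest column sum and $\beta_n$ the smallest sum of all four entries. Then $\Gamma_n$ is supermultiplicative, $\beta_n$ is submultiplicative, and
$$\rho=\lim_n\beta_n^{1/n}$$
is the *lower spectral radius* of the $T_k$. The numbers $\gamma_k=m_k+m_{k-M}$ are the cyclic correlations of [DS], and $\Gamma_1=\min_k\gamma_k$.

### 1.2 Previous results

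* **Dekking and Simon [DS]** proved for their model that (Int) holds if $\Gamma_1>1$, and fails if $\gamma_k,\gamma_{k+1}<1$ for some $k$. They settled the case $p\in\{0,1\}^M$ and introduced the passage to base $M^n$.
* **Dekking and Kuijvenhoven [DK]** proved that (Int) holds if $\rho>1$ and fails if $\rho<1$, under three hypotheses. These are a joint survival condition on the laws, equal marginals for $A$ and $B$, and *irreducibility*: $m_d>0$ for $0<|d|<M$. For $M=2$ they found the threshold $p_0p_1(1+p_0^2+p_1^2)=1$, leaving the curve itself undecided.
* **Dekking and Don [DD]** replaced joint survival by a distributed growth condition, and classified correlated fractal percolation. They also settled one critical situation: (Int) fails if $m_0\le1$ and no $i$ lies in $A\cap B$ almost surely.

These are the strongest results on this problem that I know of. For a related model, in which overlapping cylinders are percolated independently, Orgoványi and Simon [OS] have partial results on a lower spectral radius criterion.

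### 1.3 New results

One case is immediate. Consider the condition

**(C)** $D+\mathbb Z=\mathbb R$ almost surely.

By Baire's theorem, (C) implies (Int). In the Dekking–Simon model, (C) holds exactly when no product of the matrices belonging to the 0–1 vector $(\lfloor p_i\rfloor)$ is zero (see Section 3). This is the finite test of [DS] for the deterministic case.

A *digit* is an integer $d$ with $|d|<M$. It is

* *solitary* if $m_{d-M}=m_{d+M}=0$ (so $0$ is always solitary);
* *sure* if $\xi_d\ge1$ almost surely;
* *rigid* if it is solitary and $\xi_d=1$ almost surely.

**Theorem 1 (arbitrary laws).** *Suppose that (C) fails.*

*(i) If there is no rigid digit, the following are equivalent:*

* *(a) (Int) holds;*
* *(b) $\Gamma_n>1$ for some $n$;*
* *(c) $\rho>1$, and $m_d>1$ for every solitary digit $d$.*

*(ii) Suppose there is a rigid digit. If (Int) holds, then every solitary digit is sure and $\beta_n\to\infty$. Conversely, if every solitary digit is sure and $\rho>1$, then (Int) holds.*

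Part (i) applies, for example, whenever $\mathbb P(A=\emptyset)>0$. It says that the sufficient condition of [DS], read in some base $M^n$, is also necessary. In particular there is then no interval at $\rho=1$.

Theorem 1 leaves only the case of a rigid digit with $\rho=1$. Both outcomes occur there (Section 7). We resolve this case for the Dekking–Simon model.

A *link* is a pair $(d,\tau)$, where $d\ge0$ is a solitary digit, $\tau=\pm1$ and $d+\tau\ge0$. Put $g=d+\tau-M$. The link is *expanding* if $m_g>1$, *neutral* if $\xi_g=1$ almost surely, and *weak* otherwise. It is *rigid* if $d$ is rigid, and *thin* if $\mathbb P(\xi_d=1)>0$. Rigid links are thin.

**Theorem 2 (Dekking–Simon model).** *Suppose that (C) fails and there is a rigid digit. Then (Int) holds if and only if every solitary digit is sure, $\beta_n\to\infty$, and at least one of the following holds:*

* *(L0) every rigid link is expanding;*
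* *(L1) no thin link is weak, and at most one thin link is neutral;*
* *(L2) no link is weak.*

Together, the theorems give a necessary and sufficient condition for **every** $M$ and **every** $p\in[0,1]^M$. For other pairs of laws, I do not settle the case of a rigid digit with $\rho=1$.

The matrix formalism is from [DS]. Large deviations combined with a union bound over subintervals go back to Falconer and Grimmett [FG]. Lemma 4(b) and the Galton–Watson argument in Proposition 5 extend an argument of [DD] for the digit $0$. The main new ingredients are the uniform growth statement of Lemma 4(a), the Lyapunov functions of Section 5, and the constructions of Section 6.

## 2. Preliminaries

A level-$n$ *square* is a pair $(u,v)$ of words of length $n$ from the first and second tree respectively. Its *position* is $u-v$, with the words read as integers in base $M$. A child $(ui,vj)$ has *digit* $i-j$. A child with digit $d$ of a square at position $s$ has position $Ms+d$.

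Let $Z_n(s)$ be the number of level-$n$ squares at position $s$, so that $Z_n(s)\le M^n$. Let $\mathcal F_n$ be generated by the $A_u,B_u$ with $|u|<n$.

Two squares *share a word* if they have the same first word or the same second word. Distinct squares at the same position share no word. Hence **their descendants are independent given $\mathcal F_n$.**

A level-$n$ *cell* is an interval $J=M^{-n}[s,s+1]$ with $s\in\mathbb Z$. Its *counts* are $(Z_n(s),Z_n(s+1))$, and its *load* is their sum. Let $D_n$ be the union of the level-$n$ cells of positive load. This is the difference of the level-$n$ approximations of $F_1$ and $F_2$, so $D_n\downarrow D$ by compactness.

The squares counted in a subcell of $J$ descend from those counted in $J$. If $J$ has counts $(x,y)$, its subcell with address $k_1\dots k_r$ has conditional mean counts
$$(x,y)\,T_{k_1}\cdots T_{k_r}.\tag{1}$$
Hoeffding's inequality gives the following estimate.

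**(H)** *For fixed $r$ and $\eta\in(0,1)$ there is $c>0$ with this property. Given $\mathcal F_n$, take $x$ squares at one position. The number of their descendants at a given position $r$ levels down is less than $1-\eta$ times its mean with probability at most $e^{-cx}$.*

Put $\gamma^{(n)}(t)=\sum_{s\equiv t\ (\mathrm{mod}\ M^n)}\mathbb EZ_n(s)$. If $t$ has base-$M$ expansion $k_1\dots k_n$, then
$$(1,1)\,T_{k_1}\cdots T_{k_n}=(\gamma^{(n)}(t),\gamma^{(n)}(t+1)).\tag{2}$$
For solitary $d$ we have $\gamma^{(n+1)}(Mt+d)=m_d\gamma^{(n)}(t)$. Therefore
$$\gamma^{(n)}\big(d(1+M+\dots+M^{n-1})\big)=m_d^{\,n}.\tag{3}$$

Let $\lambda$ be the minimum of $m_d$ over solitary digits, and let $\mu$ be the smallest positive $m_d$. A column of $T_k$ either has both entries at least $\mu$, or consists of a zero and some $m_d$ with $d$ solitary. Thus $\Gamma_{n+1}\ge\min(\lambda\Gamma_n,\mu\beta_n)$, where $\Gamma_0=1$ and $\beta_0=2$. With (3), this gives
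$$\min\Big\{\lambda^n,\ \min_{0\le l<n}\mu\beta_l\lambda^{n-1-l}\Big\}\le\Gamma_n\le\lambda^n.\tag{4}$$
By submultiplicativity, $\beta_n\to\infty$ implies $\inf_l\beta_l>0$.

**Lemma 3.** *If $D$ contains an interval with positive probability, then (Int) holds.*

*Proof.* Call this probability $q$. On $\{D\neq\emptyset\}$ there is a square at every level. Its descendants generate a scaled copy of $D$ inside $D$. So on this event the conditional probability of an interval, given $\mathcal F_n$, is at least $q$ for all $n$. Apply Lévy's zero–one law. ∎

## 3. Necessary conditions

For a cell $I$, let $\Omega_I=\{I\subset D\}$. By Lemma 3, (Int) holds if and only if $\mathbb P(\Omega_I)>0$ for some $I$.

**Lemma 4.** *Suppose that (C) fails. Let $Y_n$ be the smallest load of a level-$n$ subcell of $I$. Almost surely on $\Omega_I$:*

* *(a) $Y_n\to\infty$;*
* *(b) both counts of every subcell of $I$ are positive.*

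*Proof.* With positive probability, some coset $y+\mathbb Z$ misses $D$, and hence misses some $D_r$. So there are $r$, $t\in[0,M^r)$ and two trees $S_1,S_2$ of depth $r$ with the following properties. The pair $(S_1,S_2)$ occurs with probability $q>0$, and none of its level-$r$ squares has position congruent to $t$ or $t+1$ modulo $M^r$.

Given $\mathcal F_n$, take a subcell of $I$ of load $Y_n$. Its squares involve at most $Y_n$ first words and at most $Y_n$ second words. With probability at least $q^{Y_n}$, all these first words continue as $S_1$ and all these second words continue as $S_2$. Then its subcell number $t$, $r$ levels down, has load zero, so $I\not\subset D$. Thus
$$\mathbb P(\Omega_I\mid\mathcal F_n)\le1-q^{Y_n}.$$
By Lévy's law, the left side tends to $1$ on $\Omega_I$. This proves (a).

Suppose a subcell has counts $(0,y)$. Since $\xi_{1-M}\le1$, its leftmost subcell at every later level has counts $(0,y')$ with $y'\le y$. This contradicts (a). Counts $(x,0)$ are handled symmetrically. ∎

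The first paragraph of the proof also justifies the test for (C) in Section 1.3. Indeed, in the Dekking–Simon model the trees generated by $(\lfloor p_i\rfloor)$ are contained in the random trees, and agree with them to any given depth with positive probability.

**Proposition 5.** *Suppose that (Int) holds and (C) fails. Then $\beta_n\to\infty$, and every solitary digit $d$ is rigid or has $m_d>1$. If a rigid digit exists, every solitary digit is sure.*

*Proof.* Choose a cell $I$, of level $n_0$, with $\mathbb P(\Omega_I)>0$. By (1), $\mathbb EY_{n_0+r}\le M^{n_0}\beta_r$. Lemma 4(a) and Fatou's lemma give $\beta_r\to\infty$.

Take $n>n_0$ and $s_0$ with $M^{-n}s_0$ in the interior of $I$. For a solitary digit $d$, put $s_{r+1}=Ms_r+d$. The points $M^{-n-r}s_r$ remain in the interior of $I$. The sequence $Z_{n+r}(s_r)$ is a Galton–Watson process with offspring law $\xi_d$. By Lemma 4(b) it survives on $\Omega_I$. Hence $m_d>1$ or $\xi_d=1$ almost surely.

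Now let $d$ be rigid, so that $Z_{n+r}(s_r)=z$ does not depend on $r$. Suppose that $f$ is solitary and not sure. For every $r$,
$$\mathbb P\big(Z_{n+r+1}(Ms_r+f)=0\mid\mathcal F_{n+r}\big)=\mathbb P(\xi_f=0)^z>0.$$
Almost surely one of these events occurs, contradicting Lemma 4(b). ∎

## 4. A covering lemma and the proof of Theorem 1(i)

We may start the process from finitely many root squares at integer positions, each with its own independent pair of trees. The independence property, (1) and (H) remain valid, so the estimates below apply to these processes too. Using several roots is what makes joint survival and distributed growth hypotheses unnecessary.

For a function $V$ of two counts, write $V(J)$ for its value at the counts of $J$.

**Lemma 6.** *Let $V:\mathbb N_0^2\to[0,\infty)$ satisfy $V(0,0)\ge1$ and $\inf V<1$. Suppose that for each $(x,y)$ with $V(x,y)<1$ there is $r\ge1$ with the following property. For any choice of roots, whenever a level-$n$ cell $J$ has counts $(x,y)$,*
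$$\sum_{J'}\mathbb E\big[V(J')/V(J)\mid\mathcal F_n\big]\le1,\tag{5}$$
*where $J'$ runs over the subcells of $J$ of level $n+r$. (In particular we require $V>0$.) Then (Int) holds.*

*Proof.* Choose $(x_0,y_0)$ with $V(x_0,y_0)<1$. Start with $x_0$ roots at position $0$ and $y_0$ roots at position $1$.

Call a cell *bad* if $V(J)\ge1$. Explore in rounds, starting from $[0,1]$ and replacing each cell that is not bad by the subcells in (5). By induction on $k$, the conditional probability of meeting a bad cell within $k$ rounds from $J$ is at most $V(J)$. For $k=0$ this is the definition of a bad cell, and (5) is the induction step.

So with positive probability no bad cell is ever met. Every point of $[0,1]$ then lies in arbitrarily small cells of positive load. Hence $[0,1]$ is covered by $x_0$ copies of $D$ and $y_0$ copies of $D+1$. One of these finitely many closed sets contains an interval. Thus $D$ contains an interval with positive probability, and Lemma 3 applies. ∎

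*Proof of Theorem 1(i).* Either (a) or (c) implies that $\beta_n\to\infty$ and $\lambda>1$. For (a) this is Proposition 5. Then (4) gives $\Gamma_n\to\infty$, so (b) holds.

Now suppose $\Gamma_r>1$. Then $\lambda>1$ by (4), and $\rho>1$ because $\beta_{rn}\ge2\Gamma_r^n$. This is (c).

To get (a), choose $\eta$ with $\kappa=(1-\eta)\Gamma_r>1$, and take $c$ from (H). Put $z=\min(x,y)$ and $V(x,y)=e^{c(N-z)/2}$. Each subcell $r$ levels down has both counts at least $\kappa z$, except with probability at most $4e^{-cz}$. So the left side of (5) is at most
$$M^r\big(e^{-c(\kappa-1)z/2}+4e^{-cz/2}\big).$$
If $N$ is large, this is at most $1$ for all $z>N$. Apply Lemma 6. ∎

## 5. Rigid digits: sufficiency

Throughout this section assume

**(R)** there is a rigid digit, every solitary digit is sure, and $\beta_n\to\infty$.

**Lemma 7.** *We have $c_0:=\inf_n\Gamma_n>0$. No $T_k$ has a zero row, and no $T_k$ is a permutation matrix.*

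*Proof.* The first claim follows from (4), since $\lambda=1$.

By (3), the periodic function $\gamma^{(n)}$ takes the value $1$. By (2), some product of length $n$ has first column sum $1$, and some product has second column sum $1$. If $T_k$ had a zero row, multiplying one of these products on the right by $T_k$ would give $\beta_{n+1}\le2M$ for all $n$. A permutation matrix would give $\beta_n\le2$. ∎

### 5.1 Following a link

An *oriented cell* is a cell with one endpoint $s$ designated as the *anchor*. The other endpoint $s+\sigma$ is the *partner*, and $\sigma=\pm1$ is the *orientation*. We speak accordingly of anchor squares and partner squares.

The next-level subcells have endpoints $Ms+\sigma j$, for $0\le j\le M$. Such an endpoint receives the children of anchor squares with digit $\sigma j$, and the children of partner squares with digit $\sigma(j-M)$. Since $m_0\ge1$, we have $m_{\sigma(j-M)}=0$ exactly when $\sigma j$ is a solitary digit.

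A *$\sigma$-link* is a pair $(d,\tau)$ with $d\ge0$, $\tau=\pm1$, $d+\tau\ge0$ and $\sigma d$ solitary. It is rigid if $\sigma d$ is rigid. In the Dekking–Simon model, $(\xi_{-d})_d$ and $(\xi_d)_d$ have the same law, so $\sigma$-links are just links.

*Following* $(d,\tau)$ means passing to the subcell with anchor $Ms+\sigma d$ and orientation $\sigma\tau$. With $g=d+\tau-M$:

* the new anchor squares are the children of anchor squares with digit $\sigma d$;
* the new partner squares are the children of partner squares with digit $\sigma g$, together with the *immigrants*, which are the children of anchor squares with digit $\sigma(d+\tau)$.

If the anchor count is $z$, the new anchor count lies in $[z,Mz]$, and there are at most $Mz$ immigrants. In (anchor, partner) coordinates the mean matrix is
$$\begin{pmatrix}m_{\sigma d}&m_{\sigma(d+\tau)}\\0&m_{\sigma g}\end{pmatrix}.\tag{6}$$
It equals some $T_k$, with rows swapped if $\sigma=-1$ and columns swapped if $\sigma\tau=-1$.

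By Lemma 7, the *multiplier* $m_{\sigma g}$ is positive. So $\sigma(d+\tau)$ is not a solitary digit, and **distinct links lead to distinct subcells**. Call the remaining subcells *mixing*. Both endpoints of a mixing subcell receive a positive mean number of children from each partner square.

In the Dekking–Simon model, a neutral link satisfies
$$\mathbb P(\xi_d+\xi_{d+\tau}\ge2)>0,\tag{7}$$
because otherwise (6) would be the identity matrix.

Consider the condition

**(W)** there are $w_+,w_->0$ such that $w_{\sigma\tau}m_{\sigma g}>w_\sigma$ for every rigid $\sigma$-link.

In the Dekking–Simon model, (L0) gives (W) with $w_\pm=1$.

For arbitrary laws, $\rho>1$ also gives (W). Indeed, every product of the $T_k$ then has spectral radius greater than $1$. By (6), a rigid $\sigma$-link with $\tau=1$ has multiplier greater than $1$. If a rigid $(+)$-link and a rigid $(-)$-link both have $\tau=-1$, their multipliers $m,m'$ satisfy $mm'>1$, as one sees by multiplying their matrices. So we can choose $w_-/w_+$ larger than every such $1/m$ and smaller than every such $m'$.

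### 5.2 Lyapunov functions

**Proposition 8.** *Assume (R). Then (W) implies (Int). In the Dekking–Simon model, each of (L1) and (L2) also implies (Int).*

With Proposition 5, this proves Theorem 1(ii) and the sufficiency in Theorem 2.

*Proof.* Put $\alpha=\mu/2$. Choose $\eta\in(0,\frac12)$ and $\kappa>1$ such that $(1-\eta)m_d\ge\kappa$ whenever $m_d>1$. Under (W), require also that $(1-\eta)w_{\sigma\tau}m_{\sigma g}\ge\kappa w_\sigma$ for every rigid $\sigma$-link. Choose $\varepsilon\in(0,1)$ with $2^{1-\varepsilon}\alpha^\varepsilon>1$, and put $K=4/\alpha$. Define
$$h_\sigma(z,a)=\begin{cases}z\log(1+w_\sigma a/z)&\text{under (W)},\\ z^{1-\varepsilon}a^\varepsilon&\text{under (L1)},\\ a+Kz&\text{under (L2)}.\end{cases}$$
Each function is homogeneous of degree one, increases in both variables, and tends to infinity with $a$.

Orient each cell so that the anchor has the smaller count $z$ and the partner has the larger count $a$. Take $\sigma=+$ in a tie. For $z\geq1$ put $H=h_\sigma(z,a)$, and note that $H\le C_0a$ for a constant $C_0$. Define
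$$V=1\ \text{ if }z<N,\qquad V=e^{\theta(\Lambda N-H)}\ \text{ if }z\ge N.$$
The constants are chosen in this order: a large ratio $L$, then $r$ and $\Lambda$, then a small $\theta>0$, and finally a large $N$.

We verify (5) for a cell $J$ with $V(J)<1$. Primes refer to a subcell. We always have $V(J')/V(J)\le e^{\theta H}$. If both counts of $J'$ are at least $N$, the ratio equals $e^{-\theta(H'-H)}$.

**Balanced cells: $a<Lz$.** Here $H\le C_Lz$, where $C_L=C_0L$. Put $\Lambda=2C_L/c_0$. Since $V(J)<1$, we have $H>\Lambda N$, and so $c_0z/2>N$. Since $\beta_r\to\infty$, we can choose $r$ with
$$h_\pm(c_0/2,\beta_r/4)\ge C_L+1.$$
Fix a subcell $r$ levels down. By (1) and (H), except with probability at most $4e^{-c'z}$, its smaller count is at least $c_0z/2$ and its larger count is at least $\beta_rz/4$. In that case $H'\ge H+z$. So the left side of (5) is at most
$$M^r\big(e^{-\theta z}+4e^{-c'z+\theta C_Lz}\big).$$
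This is at most $1$ for $\theta$ small and $N$ large.

**Unbalanced cells: $a\ge Lz$.** Here we go down one level. Let $G$ be the event that, at each of the new endpoints, the partner squares have at least $1-\eta$ times their mean number of children. By (H), $\mathbb P(G^c\mid\mathcal F_n)\le Me^{-ca}$. For small $\theta$, the contribution of $G^c$ to (5) is therefore at most $M^2e^{-ca/2}$.

Take $L>M/\alpha$. On $G$, a subcell reached by a link has counts
$$z\le z'\le Mz<\alpha a\le a',$$
so $H'=h_{\sigma\tau}(z',a')$.

On $G$, a mixing subcell has both counts at least $\alpha a\ge z$. It satisfies $H'\ge2H$ if $L$ is large. Under (W) and (L1), this is because $H/a\to0$ as $a/z\to\infty$. Under (L2), it is because $H'\ge4a$, while $H\le2a$ for $L\ge K$.

It remains to bound the sum over the $M$ subcells of
$$R(J')=\mathbb E\big[e^{-\theta(H'-H)}\mathbf 1_G\mid\mathcal F_n\big].$$
Below, $\delta$ and $C_1$ are positive constants independent of $z,a,\theta,N$. All inequalities for $H'$ are asserted on $G$.

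*Under (W).* A rigid link gives
$$H'\ge z\log(1+\kappa w_\sigma a/z)\ge H+\delta z.$$
A mixing subcell also has $H'\ge H+\delta z$.

A link that is not rigid always gives $H'\ge h_{\sigma\tau}(z,\alpha a)\ge H-C_1z$. Its digit $\sigma d$ is sure and not rigid, so $m_{\sigma d}>1$. By (H), $z'\ge\kappa z$ except with probability at most $e^{-cz}$. In that case, for $L$ large,
$$H'\ge h_{\sigma\tau}(\kappa z,\alpha a)\ge H+z.$$
Hence $R(J')\le e^{-\theta z}+e^{-cz+\theta C_1z}$. For small $\theta$, every $R(J')$ tends to $0$ as $z\to\infty$, uniformly in $a$. This gives (5).

*Under (L2).* Mixing subcells and expanding links give $H'\ge H+\delta z$. For a neutral link, $H'-H$ agrees on $G$ with a sum of $z$ independent copies of
$$\zeta=\xi_{d+\tau}+K(\xi_d-1)\ge0.$$
By (7), $\zeta$ is not almost surely zero. So $R(J')\le(\mathbb Ee^{-\theta\zeta})^z\to0$ as $z\to\infty$. This gives (5).

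*Under (L1).* A link that is not thin has $z'\ge2z$, so $H'\ge2^{1-\varepsilon}\alpha^\varepsilon H$. An expanding link gives $H'\ge\kappa^\varepsilon H$. Since $H\ge a^\varepsilon$, these subcells and the mixing ones have $R(J')\le e^{-\theta\delta a^\varepsilon}$.

At most one subcell remains, and it is reached by a neutral link. For it, $z'\ge z$ and $a'\ge a$. By (7), with probability at least $\delta$ one of these inequalities is strict. Since $1\le z\le a$, the mean value theorem then gives $H'-H\ge\delta/a$. So the left side of (5) is at most
$$1-\delta\big(1-e^{-\theta\delta/a}\big)+Me^{-\theta\delta a^\varepsilon}+M^2e^{-ca/2}.$$
The subtracted term has order $1/a$, and the last two terms are $o(1/a)$. Since $a\ge N$, the total is at most $1$ for large $N$.

In all three cases Lemma 6 applies. ∎

## 6. Rigid digits: necessity

We work in the Dekking–Simon model. Suppose that (C) fails, a rigid digit exists, and $\mathbb P(\Omega_I)>0$. By Proposition 5, (R) holds, so Section 5.1 applies.

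Assume that (L0), (L1) and (L2) all fail. Then at least one of the following cases occurs.

* **A.** Some rigid link is weak.
* **B.** Some rigid link is neutral, and some thin link is weak.
* **C.** Some rigid link is neutral, a different thin link is neutral, and some link is weak.

Fix a large level $n_0$ and an oriented subcell $J$ of $I$ of that level. Condition on $\mathcal F_{n_0}$. Let $z$ and $a$ be the anchor and partner counts of $J$. By Lemma 4(b), we may assume $z\ge1$. Constants may now depend on $z$ and $a$. In each case we prove:

> $(*)$ There is a constant $C$ such that, with probability at least $1/8$, $J$ has subcells of arbitrarily high level with load at most $C$.

By Lemma 4(a), this gives $\mathbb P(\Omega_I\mid\mathcal F_{n_0})\le7/8$ for all large $n_0$. Lévy's law then gives $\mathbb P(\Omega_I)=0$. This contradiction completes the proof of Theorem 2.

We use three observations.

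1. Call a pair of letters $(i,j)$ *certain* if $p_i=p_j=1$. The least possible value of $\xi_d$ is the number of certain pairs with difference $d$. So a thin link has exactly one certain pair with difference $d$, and a neutral link has exactly one with difference $g$. Reversing the orientation swaps the two letters of these pairs.

2. The digit $0$ is not rigid. Otherwise $p$ would be supported on one letter, and $D$ would be a point. So if $(d,\tau)$ is a rigid link, then so is $(d,-\tau)$.

3. Follow a weak link repeatedly. The descendants of one partner square among the later partner squares form a Galton–Watson process with offspring law $\xi_g$. This law is bounded, has mean at most $1$, and is not concentrated at $1$. The probability $u_l$ of surviving $l\ge1$ generations therefore satisfies
$$u_l\le u_1<1,\qquad u_l=O(1/l).\tag{8}$$
For mean $1$, the second bound is Kolmogorov's estimate [AN, §I.9]. For smaller mean, use $u_l\le m_g^l$.

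### Case A

Let $(d,\tau)$ be rigid and weak. Fix an integer $b$, to be chosen below, and let $n$ be large. A *route* is a sequence of $n+n^2$ links followed from $J$, in which exactly $b$ of the first $n-1$ links are $(d,-\tau)$ and all others are $(d,\tau)$. There are $\binom{n-1}{b}$ routes.

Along a route, the $z$ anchor squares evolve deterministically. Each step appends $(i,j)$ or $(j,i)$, according to the current orientation, where $i\ne j$. Two routes that first differ at step $k\le n-1$ have opposite orientations at the start of step $k+1$. So after $n$ steps, the anchor squares of different routes share no word.

For a route $\omega$, define two events.

* $O_\omega$: no partner square present after step $n$ has a descendant among the final partner squares.
* $E_\omega$: no immigrant from steps $n+1,\dots,n+n^2-1$ has a descendant among the final partner squares.

On $O_\omega\cap E_\omega$, the final load is at most $z+Mz$.

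The weak link has multiplier at most $1$, and the other link has multiplier at most $M$. So the mean partner count after step $n$ is at most $M^b(a+Mzn)$. By (8), $\mathbb P(O_\omega^c)=O(1/n)$, uniformly in $\omega$. In particular $\mathbb P(O_\omega)\ge\frac12$ for large $n$.

The event $E_\omega$ depends only on the descendants of the anchor squares present after step $n$. Hence the events $E_\omega$ are independent.

Both events are decreasing in the independent Bernoulli variables that define the trees. By Harris's inequality [Ha], decreasing events are positively correlated. Moreover, $E_\omega$ is an intersection of decreasing events, one for each potential immigrant. There are at most $Mz$ potential immigrants per step. If $l$ steps remain, the corresponding event has probability at least $1-u_l$. Thus, by (8),
$$\mathbb P(E_\omega)\ge\prod_{l=1}^{n^2}(1-u_l)^{Mz}\ge n^{-C_2},\qquad \mathbb P(O_\omega\cap E_\omega)\ge\tfrac12\mathbb P(E_\omega),$$
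where $C_2$ does not depend on $b$.

Choose $b>C_2$. Put $X=\sum_\omega\mathbf 1_{O_\omega\cap E_\omega}$ and $X'=\sum_\omega\mathbf 1_{E_\omega}$. For large $n$ we have $\mathbb EX'\ge1$. Since $X\le X'$,
$$\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb E[X^2]}\ge\frac{(\mathbb EX')^2/4}{\mathbb EX'+(\mathbb EX')^2}\ge\frac18.$$
This holds for all large $n$. The reverse Fatou lemma gives $(*)$.

### Case B

Let $\ell_1$ be rigid and neutral, and let $\ell_2=(d,\tau)$ be thin and weak. Put $\pi=\mathbb P(\xi_d=1)^z>0$, and choose $Q$ with $Q\pi/3\ge Mz+1$.

We choose nested cells adaptively, keeping the anchor count equal to $z$. At each step, reveal the next level. Follow $\ell_2$ if this keeps the anchor count at $z$ and lowers the partner count by at least $Q$. Otherwise follow $\ell_1$, which raises the partner count by at most $Mz$. Let $a_k$ be the partner count after $k$ steps.

At most $2z$ partner squares share a word with an anchor square. If $a_k$ is large, select $a_k-2z$ of the others. Their children are independent of those of the anchor squares.

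There is a constant $a_*$ such that, for $a_k\ge a_*$, the selected squares have at most $a_k-Q-3Mz$ partner children along $\ell_2$ with probability at least $1/3$. If $m_g<1$, this is the law of large numbers. If $m_g=1$, it is the central limit theorem, since $\xi_g$ then has positive variance.

The unselected partner squares and the immigrants contribute at most $3Mz$. So when $a_k\ge a_*$, we follow $\ell_2$ with conditional probability at least $\pi/3$, and
$$\mathbb E[a_{k+1}-a_k\mid\mathcal F_{n_0+k}]\le Mz-Q\pi/3\le-1.$$
Since $a_k\ge0$, optional stopping shows that almost surely $a_k<a_*$ infinitely often. This gives $(*)$.

### Case C

Let $\ell_1=(d_1,\tau_1)$ be rigid and neutral. Let $\ell_2=(d_2,\tau_2)\ne\ell_1$ be thin and neutral, and let $\ell_3$ be weak. We first construct exponentially many cells of load $O(n)$ whose futures are independent.

**Moves.** *Move $i$*, for $i=1,2$, consists of following $\ell_i$ twice. It preserves the orientation. Move 1 always keeps the anchor count at $z$. Call move 2 *available* if it does so too. Given the past, this has probability $\pi=\mathbb P(\xi_{d_2}=1)^{2z}>0$.

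Under move 1, or an available move 2, each square has exactly one descendant in the same role, anchor or partner. By observation 1, this descendant is obtained by appending a pair of two-letter words. The pair depends only on the role, the move and the orientation.

The two moves end in different cells with the same orientation. So for each role they append different pairs. Reversing the orientation swaps the two coordinates of each pair. Consequently:

> (9) For each role and each coordinate, there is an orientation in which the two moves append different words in that coordinate.

**A random route.** Perform four *phases* of $n$ moves each. Between consecutive phases, follow the rigid link $(d_1,-1)$ once, so that the orientations of the phases alternate. Whenever move 2 is available, toss an independent fair coin to choose the move. Otherwise make move 1.

The route ends at level $n_1=n_0+8n+3$. The final anchor count is $z$, and the final partner count is at most $M^3(a+Mz(8n+3))$. So the final load is at most $C_3n$, for a constant $C_3$.

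Put $k=\lfloor\pi n/2\rfloor$. Call the route *rich* if each phase contains at least $k$ coin tosses. By the law of large numbers, the route is rich with probability tending to $1$. Let $\nu$ be the conditional law of the route given the trees. It is $\mathcal F_{n_1}$-measurable, and with probability tending to $1$ we have $\nu(\text{rich})\ge\frac12$. Fix trees for which this holds.

**Few routes use a given word.** Fix a word $u$ of length $n_1$. Suppose that the final cell counts a square with first word $u$. Along a link, the parent of an anchor square is an anchor square. So the ancestors of this square are anchor squares throughout phases 1 and 2, or they are partner squares throughout phases 3 and 4.

In each of these two alternatives, (9) provides a fixed phase in which the letters of $u$ dictate every move. The $\nu$-probability that a given phase follows a prescribed sequence of moves and contains at least $k$ tosses is at most $2^{-k}$. Hence
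$$\nu(\text{the route is rich and its final cell uses the first word }u)\le2\cdot2^{-k}.$$
The same bound holds for second words.

A final cell uses at most $2C_3n$ words. So the rich routes whose final cells share a word with it have total mass at most $4C_3n2^{-k}$. Choose, as a function of $\mathcal F_{n_1}$, a maximal family of rich routes of positive mass whose final cells pairwise share no word. It has at least $2^k/(8C_3n)$ members.

**Removing the partner squares.** By (8), we can fix $l$ so that $(1-u_l)^{C_3n}\ge2^{-k/2}$ for all large $n$. From each final cell of the family, follow $\ell_3$ for $l$ steps. With probability at least $2^{-k/2}$, none of its partner squares has a descendant counted in the resulting cell. That cell then has load at most $2zM^l$.

Given $\mathcal F_{n_1}$, these events are independent for different members of the family. Since $2^{k/2}/(8C_3n)\to\infty$, at least one of them occurs with probability tending to $1$. The reverse Fatou lemma gives $(*)$. Theorem 2 is proved. ∎

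## 7. Consequences and examples

**Corollary 9.** *For arbitrary laws with $m_d>0$ for $0<|d|<M$, (Int) holds if and only if (C) holds or $\rho>1$.*

*Proof.* Assume that (C) fails. The only solitary digit is $0$. The matrices $T_0$ and $T_{M-1}$ are triangular, with eigenvalues $m_0,m_{1-M}$ and $m_0,m_{M-1}$ respectively. Also $m_{\pm(M-1)}\le1$. So $\rho>1$ forces $m_0>1$. If $0$ is not rigid, Theorem 1(i) now gives the result.

If $0$ is rigid, then $\rho\le1$. The numbers $m_{\pm(M-1)}$ cannot both equal $1$, since that would force $\xi_0\ge2$. So $T_0$ or $T_{M-1}$ has bounded powers, and (Int) fails by Proposition 5. ∎

**Corollary 10.** *In the Dekking–Simon model:*

* *for $M=2$, (Int) holds if and only if $p_0p_1(1+p_0^2+p_1^2)>1$;*
* *for $M=3$, (Int) holds if and only if $p_0p_1+p_1p_2+p_2p_0>1$ or two of the $p_i$ equal $1$.*

*Proof.* The cases of strict inequality are in [DK] and [DS], so consider equality.

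For $M=2$, (C) then fails and there is no rigid digit. If (Int) held, some $\Gamma_n$ would exceed $1$. By continuity, this would persist for $tp$ with $t<1$ close to $1$, contradicting [DK].

For $M=3$, both column sums of $T_1$ equal $1$, so $\beta_n\le2$. By Proposition 5, (Int) is equivalent to (C). This holds exactly when at least two of the $p_i$ equal $1$. ∎

The examples use a simple test for $\beta_n\to\infty$. Suppose that all row and column sums of every $T_k$ are at least $1$, and that the entries of each $T_k$ sum to at least $2+\delta$, where $\delta>0$. Induction then gives $\beta_n\ge2+n\delta$.

In both examples exactly three of the $p_i$ equal $1$. These three letters have $7<M$ differences, so the associated deterministic difference set has measure zero, and (C) fails.

**Example 1: intervals at $\rho=1$.** Let $M=8$ and $p=(1,0,1,x,0,0,0,1)$, with $\frac12\le x<1$. Then
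$$(m_0,\dots,m_7)=(3+x^2,\ x,\ 1,\ x,\ x,\ 1,\ 0,\ 1).$$
The solitary digits are $0$ and $\pm2$. They are sure, and $\pm2$ are rigid. The test gives $\beta_n\to\infty$. Since $T_2=\begin{pmatrix}1&x\\0&1\end{pmatrix}$, we have $\rho=1$. All three links $(0,1)$, $(2,1)$, $(2,-1)$ are neutral, so (L2) holds. Thus (Int) holds throughout this range, although $\rho=1$ and $\Gamma_n=1$ for all $n$.

**Example 2: an exact threshold.** Let $M=12$ and $p=(1,x,0,x,0,1,0,0,0,x,0,1)$, with $0<x<1$. Then
$$(m_0,\dots,m_{11})=(3+3x^2,\ x,\ 2x+x^2,\ x,\ 2x,\ 1,\ 1+x^2,\ 0,\ x+x^2,\ x,\ x,\ 1).$$
The solitary digits $0,\pm5$ are sure, and $\pm5$ are rigid. By (4), $\Gamma_n\le1$ for all $n$, so the sufficient condition of [DS] holds in no base $M^n$.

The rigid links $(5,1)$ and $(5,-1)$ have multipliers $1+x^2$ and $x+x^2$. The second link is weak when $x+x^2\le1$. The test gives $\beta_n\to\infty$ when $x+x^2\ge1$. By Theorem 2,
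$$\text{(Int) holds}\iff x>\frac{\sqrt5-1}{2}.$$
At the threshold, (R) holds but there is no interval. So the conditions on links cannot be dropped from Theorem 2.
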